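\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\La}{\mathcal{L}}

\begin{document}
\title[Brick languages and a question by Sengupta]{The brick languages of zero-relation algebras and a question by Sengupta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the formal language formed by the tree modules over a zero-relation algebra that are bricks. For string algebras we introduce twist families and use them to characterize when this language is regular and when it is context-free. It is context-free for every domestic string algebra. We also determine all path algebras and all radical square zero algebras for which it is regular. In particular, we answer in the negative Sengupta's question on the regularity of the brick language.
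\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=KQ/I$ be a finite dimensional zero-relation algebra over an algebraically closed field $K$. Crawley-Boevey \cite{CB} attaches an indecomposable $\Lambda$-module to each finite tree suitably labelled by $Q$, and he describes the homomorphisms between these tree modules by matching subtrees. Over a string algebra the trees are paths, and one obtains the string modules of Butler-Ringel \cite{BR}. Since the labelling obeys only local rules, these modules can be recognized by finite automata. This was shown for strings by Rees \cite{R} and for trees by Sengupta \cite{S}.

Our concern is with the tree modules that are {\em bricks}, that is, have endomorphism ring $K$. Being a brick is not a local rule, because it involves comparing subtrees of arbitrary size. Let $\B(\Lambda)$ be the set of rooted labelled trees that define bricks. Sengupta leaves the following question open \cite[Section 6]{S}.

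\vspace{2mm}\noindent
{\bf Question 1} [Sengupta] {\em Is $\B(\Lambda)$ a regular tree language?}

\vspace{2mm}

The closest earlier results are the following. Kuber-Sengupta translate the brick condition for strings into the language of multi-entry inverse automata (see \cite[Section 1]{S}), and \cite{S} formulates it for trees. Neither description is by a finite automaton. For certain gentle algebras, Dequ\^ene-Lapointe-Palu-Plamondon-Reutenauer-Thomas \cite{DLPPRT} relate band bricks to perfectly clustering words. Their connection with Christoffel words already suggests that Question 1 can fail, and Example \ref{ex:double} uses an algebra of their kind. Our aim is to find out exactly when it fails.

For a string algebra $\Lambda$, let $\La(\Lambda)$ be the set of strings of positive length that define bricks, viewed as a language of words. A {\em run} in a string is a maximal substring that winds around a band. A {\em twist family} is a set of strings
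\[
\{\,u_0b_1^{n_1}u_1\cdots b_r^{n_r}u_r \mid n_i\geq 0,\ n_i=n_j \text{ whenever } b_i\sim b_j\,\},
\]
where the $b_i$ are bands, $\sim$ is the usual equivalence of bands, and the $r$ powers lie in different long runs (see Definition \ref{def:family}). Its {\em pattern} is the sequence of the equivalence classes of $b_1,\dots,b_r$. Our main results are as follows.

\vspace{1mm}\noindent
{\bf Theorem A} (Theorem \ref{thm:string}) {\em Let $\Lambda$ be a string algebra.
\begin{itemize}
\item[(1)] $\B(\Lambda)$ is regular if and only if $\La(\Lambda)$ is a finite union of twist families whose patterns have no repeated entry.
\item[(2)] $\La(\Lambda)$ is context-free if and only if it is a finite union of twist families whose patterns have no subsequence of the form $(b,b,b)$ or $(b,c,b,c)$.
\end{itemize}}

\vspace{1mm}\noindent
{\bf Theorem B} (Theorem \ref{thm:domestic}) {\em If $\Lambda$ is a domestic string algebra, then $\La(\Lambda)$ is context-free.}

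\vspace{1mm}\noindent
{\bf Theorem C} (Theorem \ref{thm:path}) {\em Let $Q$ be a connected acyclic quiver. Then $\B(KQ)$ is regular if and only if the underlying graph of $Q$ is a tree or a cycle.}

\vspace{1mm}\noindent
{\bf Corollary D} (Corollary \ref{cor:answer}) {\em The answer to Question 1 is negative, already for the $3$-Kronecker algebra and for a gentle algebra with only one band.}

\vspace{1mm}

Theorem C also settles the case of radical square zero (Corollary \ref{cor:rad}). We do not obtain a criterion that covers all zero-relation algebras.

Section 2 collects what we need on tree modules, strings and formal languages. In Section 3 we reduce string bricks to minimal ones by untwisting, and we prove Theorems A and B. Section 4 contains the proofs of Theorem C and Corollary D.

\section{Basic notions and facts on tree modules and languages}

Paths are composed from left to right. We fix $\rho\geq 2$ such that $I$ is generated by paths of length at most $\rho$.

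\subsection{Tree modules}

A {\em tree datum} is a finite quiver $T$ whose underlying graph is a tree, together with a quiver morphism $T\to Q$, such that
\begin{itemize}
\item[(1)] no path in $T$ is mapped into $I$;
\item[(2)] distinct arrows of $T$ with a common source, or with a common target, have distinct images.
\end{itemize}
We call the image of a vertex its {\em type} and the image of an arrow its {\em label}. The module $M(T)$ has the vertices of $T$ as a basis, and $Q$ acts along the arrows of $T$.

A subtree is a {\em factor} if no arrow enters it from outside. It is an {\em image} if no arrow leaves it. An {\em overlap} of $T$ is an isomorphism $\Phi:U\to V$ from a factor to an image that preserves types and labels. It is {\em proper} if $U\neq T$.

\begin{thm}\cite[Section 2]{CB}\label{thm:CB}
The overlaps of $T$ index a basis of $\operatorname{End}_\Lambda M(T)$.
\end{thm}

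Suppose that an overlap $\Phi$ fixes a vertex. By (2) it is then the identity of $U$. So $U$ is both a factor and an image, and $U=T$. Every automorphism of a finite oriented tree fixes a vertex. Hence $M(T)$ is a brick if and only if $T$ has no proper overlap, and in this case we also call $T$ a brick.

\begin{rem}\label{rem:boundary}
Let $\Phi:U\to V$ be an overlap and $x\in U$. An arrow at $x$ that is not in $U$ points away from $x$, while an arrow at $\Phi(x)$ that is not in $V$ points towards $\Phi(x)$. So two such arrows never agree in both label and direction.
\end{rem}

\subsection{Languages}

Following \cite{S}, we encode a tree datum with a chosen root as a ranked tree. The symbol at a vertex records its type and the labels and directions of the edges to its children, listed in a fixed order. A set of ranked trees is {\em regular} if it is accepted by a finite deterministic bottom-up automaton. The encodings of all tree data form a regular language \cite[Section 3]{S}, and $\B(\Lambda)$ is the subset given by the bricks.

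For words we use the pumping lemmas, and the fact that regular and context-free languages are closed under rational transductions and their inverses \cite{Be}. A language is {\em bounded} if it is contained in $y_1^*\cdots y_k^*$ for some words $y_1,\dots,y_k$. The following is a consequence of the boundedness criterion of Ginsburg-Spanier.

\begin{thm}\cite[Section 5]{GS}\label{thm:GS}
If a context-free language is not bounded, then there are words $x,y$ with $xy\neq yx$ such that every word in $\{x,y\}^*$ is a subword of a word in the language.
\end{thm}

Here and below, subwords consist of consecutive letters.

\subsection{Strings and bands}

Recall that $\Lambda$ is a {\em string algebra} if at most two arrows start and at most two arrows end at each vertex, and for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\gamma\alpha\notin I$. In this case every vertex of a tree datum has degree at most two. Reading a tree datum from one end gives a {\em string}, a word in the arrows (direct letters) and their formal inverses (inverse letters). The length of $w$ is denoted by $|w|$.

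A {\em substring} is a subword at a specified position, possibly a single vertex. Thus a string is not a brick exactly when some word $z$ occurs in it as a proper factor, and $z$ or $z^{-1}$ occurs in it as an image. The definition of a string algebra gives the following.

\begin{lem}\label{lem:two}
Let $z$ be a string of positive length and let $c\neq c'$ be letters. If $zc$ and $zc'$ are strings, or if $cz$ and $c'z$ are strings, then one of $c,c'$ is direct and the other is inverse.
\end{lem}

A {\em band} is a primitive word all of whose powers are strings. We write $b\sim c$ if $c$ is a rotation of $b$ or of $b^{-1}$. The algebra is {\em domestic} if it has only finitely many bands up to this equivalence.

\begin{lem}\label{lem:word}
For a string algebra, $\B(\Lambda)$ is regular if and only if $\La(\Lambda)$ is regular.
\end{lem}

\begin{proof}
On strings rooted at their first vertex, a bottom-up automaton acts as a word automaton reading from right to left. This gives one implication.

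Conversely, take a finite monoid that recognizes $\La(\Lambda)$. For a path hanging from its top vertex, a tree automaton can compute the images in this monoid of the word read downwards and of its inverse. At the root, which has at most two children, these data determine the image of the whole string. Accept also the trees with one vertex, and intersect with the regular language of all tree data.
\end{proof}

\section{Twist families and the brick languages of string algebras}

Throughout this section $\Lambda$ is a string algebra.

\subsection{Runs}

Let $b$ be a band. A {\em $b$-run} in a string $w$ is a maximal substring that is a subword of a power of $b$ or of $b^{-1}$.

The rotations of $b$ and of $b^{-1}$ are pairwise distinct. Indeed, $b$ is primitive, and a nontrivial element of a free group is not conjugate to its inverse. So a $b$-run of length at least $|b|$ has a unique periodic continuation on each side, and two different $b$-runs share fewer than $|b|$ letters. By the theorem of Fine-Wilf \cite{FW}, a $b$-run and a $c$-run with $b\not\sim c$ share fewer than $|b|+|c|$ letters.

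Let $R$ be a $b$-run of length at least $|b|$. Call an end of $R$ {\em positive} if the next edge of the periodic continuation points away from $R$, and {\em negative} otherwise. If $w$ has an edge beyond this end, then that edge has the opposite direction, by Lemma \ref{lem:two} and the maximality of $R$.

\begin{lem}\label{lem:run}
Let $w$ be a brick.
\begin{itemize}
\item[(1)] The two ends of a $b$-run of length at least $|b|$ have the same sign.
\item[(2)] The lengths of two such $b$-runs differ by at most $|b|$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Number the vertices of $w$ consecutively and let $R=[i,j]$. The substrings $J=[i,j-|b|]$ and $J'=[i+|b|,j]$ spell the same word. The edge to the right of $J$ is a copy of the periodic continuation at $j$. The edge to the left of $J'$ is a copy of the periodic continuation at $i$. So if $i$ is positive and $j$ is negative, then $J$ is an image and $J'$ is a proper factor, a contradiction. The other case is symmetric.

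(2) Let $R,R'$ be such runs with $|R'|\geq |R|+|b|+1$. Then $R'$ contains a copy of $R$ or $R^{-1}$ together with its periodic continuation by one edge on each side. If both ends of $R$ are positive, then $R$ is an image and the copy is a factor. If both are negative, then $R$ is a factor and the copy is an image. In either case $w$ has a proper overlap.
\end{proof}

A sufficiently long $b$-run can be {\em lengthened} or {\em shortened} by a period, by inserting or deleting $|b|$ consecutive letters so that the run stays periodic. The resulting word does not depend on where in the run this is done. If the run has length at least $\rho+|b|$ both before and after the change, then no new subword of length at most $\rho$ appears, and so the result is again a string.

The next lemma is a combinatorial analogue of the fact that a Dehn twist takes simple arcs to simple arcs.

\begin{lem}\label{lem:twist}
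Let $b$ be a band of length $\ell$. Let $w$ be a string in which every $b$-run has length less than $3\ell$ or at least $\rho+10\ell$, and call the runs of the second kind long. Let $w^+$ be obtained by lengthening every long run by one period. Then $w^+$ is a brick if and only if $w$ is a brick.
\end{lem}

\begin{proof}
Let $\{w_1,w_2\}=\{w,w^+\}$. Then $w_2$ arises from $w_1$ by changing every long run by one period, always in the same sense. For a word $z$, let $z^\sharp$ be obtained by making this change in every $b$-run of $z$ of length at least $3\ell$. Note that $(z^{-1})^\sharp=(z^\sharp)^{-1}$.

We claim that each occurrence $X$ of $z$ in $w_1$ gives an occurrence of $z^\sharp$ in $w_2$ with the same neighbouring letters, where a missing neighbour stays missing. To see this, we choose the place of the change in each long run $R$ of $w_1$ as follows.

If $R\cap X$ has length at least $3\ell$, we make the change inside $R\cap X$, keeping its first and last $\ell$ letters. These intersections are exactly the $b$-runs of $z$ of length at least $3\ell$, because every $b$-run of $w_1$ of length at least $3\ell$ is long.

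Otherwise, discard from $R$ its first and last $\ell$ letters, the letters of $X$, and the neighbours of $X$. At least $4\ell$ letters remain, in at most two segments. We make the change inside a segment of length at least $2\ell$.

The chosen places are disjoint, since different $b$-runs share fewer than $\ell$ letters. None of them affects the neighbours of $X$. This proves the claim.

Consequently, if $z$ occurs in $w_1$ as a proper factor and $z^{\pm1}$ occurs as an image, then the same holds for $z^\sharp$ in $w_2$. The lemma follows.
\end{proof}

\subsection{Twist families and minimal bricks}

\begin{defn}\label{def:family}
Let $w$ be a string with different runs $R_1,\dots,R_r$, listed from left to right, where $R_i$ is a $b_i$-run. Assume that each of them has length at least $\rho+4\max_i|b_i|$. For $n\in\mathbb{N}^r$, let $w[n]$ be the string obtained by lengthening each $R_i$ by $n_i$ periods. The set
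\[
\{\,w[n]\mid n_i=n_j \text{ whenever } b_i\sim b_j\,\}
\]
is a {\em twist family}. The $R_i$ are its {\em marked runs}, and the sequence of the classes of $b_1,\dots,b_r$ is its {\em pattern}. We allow $r=0$.
\end{defn}

The periods can be inserted at the midpoints of the $R_i$, which lie in no other marked run. Hence $w[n]=u_0b_1^{n_1}u_1\cdots b_r^{n_r}u_r$, after replacing each $b_i$ by an equivalent band. The marked runs of $w[n]$ are different and have lengths $|R_i|+n_i|b_i|$.

\begin{rem}\label{rem:marked}
Fix a twist family and a band $b$. In the members of the family, the $b$-runs other than the marked ones have bounded length. Indeed, such a run shares boundedly many letters with each marked run, and the number of letters outside the marked runs is constant.
\end{rem}

\begin{prop}\label{prop:bounded}
The language $\La(\Lambda)$ is bounded if and only if it is a finite union of twist families.
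\end{prop}

\begin{proof}
A finite union of twist families is clearly bounded. Conversely, let $\La(\Lambda)\subseteq y_1^*\cdots y_k^*$, where we may take the $y_i$ to be primitive. If $y_i$ is not a band, then only finitely many of its powers are strings. Let $\mathcal{S}$ be a set of representatives for the classes of bands among the $y_i$. If $\mathcal S$ is empty, then $\La(\Lambda)$ is finite and we are done. Otherwise put
\[
\ell=\max_{b\in\mathcal{S}}|b|,\qquad \lambda=\rho+12\ell .
\]

For $b\in\mathcal S$, call a brick {\em $b$-long} if it has a $b$-run of length at least $\lambda$. By Lemma \ref{lem:run}, every $b$-run of such a brick has length less than $|b|$ or at least $\rho+11\ell$. So Lemma \ref{lem:twist} applies, and lengthening all the $b$-runs of the second kind by one period gives another $b$-long brick. We call this operation the {\em $b$-twist}.

Let $c\in\mathcal S$ with $c\neq b$. The $b$-twist leaves the $c$-runs of length at least $2\ell$ unchanged and creates no new ones. This is because a $c$-run through the midpoint of a lengthened $b$-run shares fewer than $2\ell$ letters with it, and therefore lies inside it.

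Call a brick {\em minimal} if, for every $b\in\mathcal S$, all its $b$-runs have length less than $\lambda+\ell$. In a minimal brick the exponents of all the $y_i$ are bounded. So there are only finitely many minimal bricks. For a minimal brick $w$, mark all $b$-runs of length at least $|b|$, for all $b\in\mathcal S$ such that $w$ is $b$-long. The members of the resulting twist family are the iterated twists of $w$, and so they are bricks.

It remains to see that these families cover $\La(\Lambda)$. Let $v$ be a brick that is not minimal, say with a $b$-run of length at least $\lambda+\ell$. By Lemma \ref{lem:run}, all its $b$-runs of length at least $|b|$ have length at least $\lambda$. Shorten each of them by one period. By Lemma \ref{lem:twist} the result is a brick. It is $b$-long, and $v$ is its $b$-twist. By induction on the length, $v$ is an iterated twist of a minimal brick.
\end{proof}

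\begin{prop}\label{prop:cf}
If $\La(\Lambda)$ is context-free, then it is bounded.
\end{prop}

\begin{proof}
Suppose not, and take $x,y$ as in Theorem \ref{thm:GS}. Then $X=xy$ and $Y=yx$ are different words of the same length, and some brick contains
\[
(XXX)(XXY)(YXX)(YXY).
\]
Let $p$ be the longest common prefix and $s$ the longest common suffix of $X$ and $Y$. In $X$ and in $Y$, the word $p$ is followed by different letters $d,d'$, and $s$ is preceded by different letters $c,c'$. In the four brackets, the word $sXp$ occurs with all four pairs of neighbours from $\{c,c'\}\times\{d,d'\}$. By Lemma \ref{lem:two}, one of these occurrences is a factor and another is an image. This is a contradiction.
\end{proof}

\subsection{Regular and context-free brick languages}

\begin{thm}\label{thm:string}
Let $\Lambda$ be a string algebra.
\begin{itemize}
\item[(1)] $\B(\Lambda)$ is regular if and only if $\La(\Lambda)$ is a finite union of twist families whose patterns have no repeated entry.
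\item[(2)] $\La(\Lambda)$ is context-free if and only if it is a finite union of twist families whose patterns have no subsequence of the form $(b,b,b)$ or $(b,c,b,c)$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:word}, we may replace $\B(\Lambda)$ by $\La(\Lambda)$ in (1).

We first prove sufficiency. A family without repetition is the regular language $u_0b_1^*u_1\cdots b_r^*u_r$. A family as in (2) is context-free, by induction on $r$. Indeed, if the class of $b_1$ occurs once, the family has the form $u_0b_1^*F$. If it occurs again at position $j$, the family has the form
\[
u_0\,\{\,b_1^nvb_j^n\mid n\geq0,\ v\in F'\,\}\,F'',
\]
because no class occurs both between positions $1$ and $j$ and after position $j$. The languages $F,F',F''$ are of the same kind with fewer powers.

Now assume that $\La(\Lambda)$ is regular, respectively context-free. By Propositions \ref{prop:cf} and \ref{prop:bounded}, it is a finite union of twist families. Fix one of them, with notation as in Definition \ref{def:family}, and put
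\[
S=\{\,a_1^{n_1}\cdots a_r^{n_r}\mid n\in\mathbb{N}^r,\ w[n]\in\La(\Lambda)\,\},
\]
where $a_1,\dots,a_r$ are new letters. This is the inverse image of $\La(\Lambda)$ under a rational transduction. So $S$ is regular, respectively context-free, and it remains so after erasing some of the letters $a_i$. It has the following two properties.
\begin{itemize}
\item[(a)] $S$ contains $a_1^m\cdots a_r^m$ for all $m$.
\item[(b)] If $b_i\sim b_j$, then $|n_i-n_j|$ is bounded on $S$.
\end{itemize}
The first holds by the definition of a twist family, and the second by Lemma \ref{lem:run} (2).

Suppose that $S$ is regular and $b_i\sim b_j$ with $i<j$. Erase all letters except $a_i$ and $a_j$. For large $m$, pumping $a_i^ma_j^m$ inside its first half contradicts (b).

Suppose that $S$ is context-free and that the pattern has a subsequence $(b,b,b)$ or $(b,c,b,c)$. Keep only the corresponding three or four letters, and take the word in which all exponents equal a large number $m$. The pumping lemma increases without bound the exponents of one letter or of two adjacent letters, and leaves the others fixed. In both patterns, a letter whose exponent grows has a partner in the same class whose exponent stays fixed. This contradicts (b).
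\end{proof}

Combining the theorem with Remark \ref{rem:marked}, we obtain a practical test.

\begin{cor}\label{cor:test}
Let $b$ be a band. If for every $N$ there is a brick with two $b$-runs of length at least $N$, then $\B(\Lambda)$ is not regular. If for every $N$ there is a brick with three such runs, then $\La(\Lambda)$ is not context-free.
\end{cor}

\begin{thm}\label{thm:domestic}
If $\Lambda$ is a domestic string algebra, then $\La(\Lambda)$ is context-free.
\end{thm}

\begin{proof}
We first show the following.
\begin{itemize}
\item[$(*)$] If all words in $\{x,y\}^*$ are strings, then $xy=yx$.
\end{itemize}
We may assume that $x$ and $y$ are nonempty. The primitive root of each $x^ny$ is a band. There are only finitely many bands, so one band $c$ is the root for arbitrarily large $n$. By the theorem of Fine-Wilf, $x$ is a power of $c$, and then so is $y$. This proves $(*)$.

The language of all strings is regular. By $(*)$ and Theorem \ref{thm:GS} it is bounded. Hence $\La(\Lambda)$ is bounded, and by Proposition \ref{prop:bounded} it is a finite union of twist families. We check the condition on patterns in Theorem \ref{thm:string} (2). The marked runs can be taken as long as we wish, so we may use the powers $b^k$ and $c^k$ below for any fixed large $k\geq\rho$.

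No string has the form $b^kvb^k$ with the two copies of $b^k$ in different runs. Otherwise all words in $x=b^k$ and $y=b^kv$ would be strings, since each of their subwords of length at most $\rho$ occurs in $xx$ or in $yx$. By $(*)$, the word $y$ would be a power of $b$, and the two runs would coincide.

It follows that two marked runs of the same class have opposite orientations. In particular, no pattern contains $(b,b,b)$. If a pattern contains $(b,c,b,c)$, then for suitable representatives $b$ and $c$ there are strings $b^kvc^k$ and $b^{-k}v'c^{-k}$. Inverting the second and gluing it to the first along $c^k$ gives the string
\[
b^k\,v\,c^k\,(v')^{-1}\,b^k.
\]
Its two copies of $b^k$ lie in different runs, because $c\not\sim b$ and $k$ is large. This is the situation excluded above.
\end{proof}

\section{An application to the question by Sengupta}

\subsection{Path algebras}

We now allow branching trees.

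\begin{prop}\label{prop:cycle}
Let $\Lambda=KQ/I$ be a zero-relation algebra. Suppose that $Q$ has a subquiver containing no path of $I$ and consisting of one of the following:
\begin{itemize}
\item[(1)] a non-oriented cycle $C$ and an arrow $\gamma$ with exactly one end on $C$;
\item[(2)] three parallel arrows, two of which form a cycle $C$, the third being $\gamma$.
\end{itemize}
Then $\B(\Lambda)$ is not regular.
\end{prop}

\begin{proof}
Reversing all arrows exchanges factors and images, and so it preserves bricks. The argument below is unaffected by this, so we may assume that the target of $\gamma$ lies on $C$.

Let $\ell$ be the length of $C$. Unwind $C$ to a line with vertex set $\mathbb{Z}$, numbered so that the edges between $j\ell$ and $j\ell+1$ point to the right. For a binary word $d=d_1\cdots d_h$, define a tree datum $T(d)$ as follows. Take the interval $[1,h\ell]$ and call it the spine. Each block $[(i-1)\ell+1,i\ell]$ has exactly one vertex whose type is the target of $\gamma$. If $d_i=1$, attach a leaf to this vertex by an arrow labelled $\gamma$ that points to the spine.

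We claim that $T(d)$ has a proper overlap if and only if
\begin{equation}\label{eq:dom}
\text{there is } j \text{ with } 1\leq j<h \text{ such that } d_i\leq d_{i+j}\text{ for all } i\leq h-j.
\end{equation}

Let $\Phi:U\to V$ be a proper overlap. A single leaf is not an image, and neither is any other single vertex of the same type. Hence $U$ meets the spine in an interval $J$, and $\Phi$ translates $J$ along the spine by a nonzero multiple $j\ell$ of $\ell$. By Remark \ref{rem:boundary}, one of $J$ and $J+j\ell$ starts at $1$, and one of them ends at $h\ell$.

If $j<0$, then $J=[1-j\ell,h\ell]$. The edge to the left of $J$ enters it, which is impossible. So $j>0$ and $J=[1,(h-j)\ell]$. Being a factor, $U$ contains all the leaves attached to $J$, and this gives \eqref{eq:dom}. Conversely, if \eqref{eq:dom} holds, then $[1,(h-j)\ell]$ with all its leaves is a factor, and its translate by $j\ell$ is an image. The claim follows.

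Take $d=10^m10^n$ with $n\geq1$. For $j\neq m+1$, the inequality in \eqref{eq:dom} fails at $i=1$. For $j=m+1$, it can only fail at $i=m+2$, and it does so exactly when $n>m$. Thus
\[
T(10^m10^n)\text{ is a brick if and only if } n>m.
\]

Root these trees at the vertex $1$. The encoding of $T(10^m10^n)$ is obtained by inserting the encoding of $T(0^n)$ into a context that depends only on $m$. A finite automaton assigns the same state to $T(0^n)$ and $T(0^{n'})$ for some $n<n'$. It then cannot distinguish the brick $T(10^n10^{n'})$ from the non-brick $T(10^n10^n)$.
\end{proof}

\begin{thm}\label{thm:path}
Let $Q$ be a connected acyclic quiver. Then $\B(KQ)$ is regular if and only if the underlying graph of $Q$ is a tree or a cycle.
\end{thm}

\begin{proof}
If $Q$ is a tree, then every tree datum embeds in $Q$, and so $\B(KQ)$ is finite.

If $Q$ is a cycle, then $KQ$ is a string algebra with a single band $b$ up to equivalence, and every string is a single $b$-run. So $\La(KQ)$ is bounded, and no pattern has a repeated entry. By Proposition \ref{prop:bounded} and Theorem \ref{thm:string}, $\B(KQ)$ is regular.

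In all other cases, choose a shortest cycle $C$ in the underlying graph. Since $Q$ is connected and $Q\neq C$, some arrow $\gamma$ not in $C$ has an end on $C$. If both its ends lie on $C$, then $C$ has length two by minimality, and the three arrows are parallel because $Q$ is acyclic. So Proposition \ref{prop:cycle} applies.
\end{proof}

For a partition $Q_0=X\sqcup Y$, let $Q(X,Y)$ be the quiver with vertex set $Q_0$ whose arrows are the arrows of $Q$ from $X$ to $Y$.

\begin{cor}\label{cor:rad}
Let $\Lambda=KQ/I$ have radical square zero. Then $\B(\Lambda)$ is regular if and only if every connected component of every $Q(X,Y)$ is a tree or a cycle.
\end{cor}

\begin{proof}
The quiver $Q(X,Y)$ has no path of length two. So if it has a component of another shape, then Proposition \ref{prop:cycle} applies to $\Lambda$, as in the previous proof.

For the converse, note that every vertex of a tree datum is a source or a sink. In a brick with at least two vertices, a source and a sink never have the same type, since they would form a proper overlap. Hence $\B(\Lambda)$ is the finite union of the languages $\B(KQ(X,Y))$. These are regular by Theorem \ref{thm:path}.
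\end{proof}

\subsection{Two gentle algebras}

The following examples show that both distinctions in Theorem \ref{thm:string} occur.

\begin{example}\label{ex:domestic}
Let $Q$ have the arrows
\[
\alpha:1\to2,\quad \beta_1:1\to4,\quad \beta_2:4\to2,\quad \gamma:2\to3,\quad \varepsilon:3\to3,
\]
and let $I=\langle\alpha\gamma,\varepsilon^2\rangle$. This algebra is gentle. A string that contains $\gamma^{-1}$ cannot later contain $\gamma$. It follows that $b=\alpha^{-1}\beta_1\beta_2$ is the only band up to equivalence. We show that
\[
w_m=\beta_2\,b^m\,\gamma\,\varepsilon\,\gamma^{-1}\,b^{-m}\qquad(m\geq1)
\]
is a brick.

Read both $b$-runs towards the middle of $w_m$, and index their vertices by $[-1,3m]$ and $[0,3m]$. The indices congruent to $0,1,2$ modulo $3$ have types $2,1,4$. Suppose that $\Phi:U\to V$ is a proper overlap. Since $\Phi$ fixes no vertex, $U$ does not contain the edge $\varepsilon$.

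Assume first that $U$ contains a vertex of type $3$. As $U$ is a factor, this is the first such vertex, and $U$ contains the first edge $\gamma$. Then $V$ contains the second edge $\gamma$, and $U$ and $V$ meet their respective runs in the same interval $[i,3m]$ with $i\geq0$. Remark \ref{rem:boundary} forces $i=0$. But then the initial edge $\beta_2$ enters $U$, a contradiction.

So each of $U$ and $V$ lies in a run. The image $V$ does not contain the index $3m$, since $\gamma$ leaves that vertex. By Remark \ref{rem:boundary}, $U$ ends at $3m$. Hence $V$ ends at an index at most $3m-3$, and so $U$ starts at an index at least $2$. By Remark \ref{rem:boundary} again, $V$ starts at the first vertex of its run, which has type $4$ or $2$. Then the edge preceding $U$ is $\beta_1$ or $\beta_2$, and it enters $U$. This is a contradiction.

By Corollary \ref{cor:test} and Theorem \ref{thm:domestic}, $\B(\Lambda)$ is not regular, while $\La(\Lambda)$ is context-free.
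\end{example}

\begin{example}\label{ex:double}
Let $Q$ have the arrows $\alpha_1,\beta_1:1\to2$ and $\alpha_2,\beta_2:2\to3$, and let $I=\langle\alpha_1\beta_2,\beta_1\alpha_2\rangle$. Put $a=\alpha_1^{-1}\beta_1$ and $c=\beta_2\alpha_2^{-1}$. Consider the string
\[
w=a^mc\,a^mc\,a^m\qquad(m\geq1).
\]
Every vertex of type $1$ or $3$ in $w$ carries both of its possible edges. By Remark \ref{rem:boundary}, an overlap cannot end at such a vertex. So it matches two occurrences of a word in $a$ and $c$, possibly empty.

Such an occurrence is a factor if and only if it is not adjacent to an $a$. It is an image if and only if it is not adjacent to a $c$. The proper factors therefore spell $a^m$ or $a^mca^m$, and every occurrence of these two words is adjacent to a $c$. Thus $w$ is a brick. It has three $a$-runs of length $2m$, and so $\La(\Lambda)$ is not context-free by Corollary \ref{cor:test}.
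\end{example}

Theorem \ref{thm:path} and Example \ref{ex:domestic} together give the following.

\begin{cor}\label{cor:answer}
The language $\B(\Lambda)$ is not regular in general. It is not regular for the $3$-Kronecker algebra, nor for the gentle algebra of Example \ref{ex:domestic}, which has only one band.
\end{cor}

\end{document}
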